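# Linear Spaces with Prescribed Spectrum in Reductive Lie Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest dimension of a linear subspace of a complex reductive Lie algebra whose elements have semisimple parts conjugate into a prescribed cone. When the cone is a non-degenerate subspace of a Cartan subalgebra, such as the centre of a Levi subalgebra, we classify the subspaces of that dimension. Each is built from a parabolic nilradical and spherical subalgebras of minimal rank. This solves the Loewy–Radwan problem in every type and for every pattern of eigenvalue multiplicities.

## 1. Introduction

In [G58], Gerstenhaber proved that a linear space of nilpotent $n\times n$ matrices has dimension at most $\binom n2$, with equality only for conjugates of the strictly upper triangular matrices. Dieudonné [D49] had earlier treated spaces of singular matrices. Following work of Omladič and Šemrl [OS96], Loewy and Radwan conjectured in [LR98] that a space of complex matrices with at most $k<n$ distinct eigenvalues has dimension at most $\binom n2+\binom k2+1$. De Seguins Pazzis classified the largest spaces for $k=2$ in [dSP14]. Omladič and Šivic [OS22] then proved the conjecture and classified the largest spaces for $k\geq3$.

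Gerstenhaber's bound was extended to semisimple Lie algebras by Meshulam and Radwan [MR98], and the case of equality by Draisma, Kraft and Kuttler [DKK06]. To our knowledge, the corresponding extension of the Loewy–Radwan problem has remained open. We settle it here.

Let $G$ be a complex connected reductive group with Lie algebra $\mathfrak g$, maximal torus $T$, root system $\Phi$ and Weyl group $W$. For $Y\subseteq\mathfrak t$, define
$$X(Y):=\{x\in\mathfrak g\mid x_{\mathrm s}\in G\cdot Y\},$$
where $x_{\mathrm s}$ is the semisimple part of $x$. If $Y$ is the centre of a Levi subalgebra, then $X(Y)$ is the closure of a decomposition class in the sense of [BK79]. The matrices with at most $k$ eigenvalues form a finite union of such varieties, and a linear space contained in the union lies in one of them.

For a subspace $\mathfrak a\subseteq\mathfrak t$, let $\Phi_{\mathfrak a}$ be the set of roots whose coroots lie in $\mathfrak a$, and put
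$$d(\mathfrak a):=\tfrac12|\Phi|+\tfrac12|\Phi_{\mathfrak a}|+\dim\mathfrak a .$$
In §3 we obtain the following bound from Borel's fixed point theorem, which is also the method of [DKK06] and [OS22].

**Theorem 1.** *Suppose $Y\subseteq\mathfrak t$ is a Zariski closed $W$-stable cone. The largest dimension of a linear subspace contained in $X(Y)$ is the maximum of $d(\mathfrak a)$ over the linear subspaces $\mathfrak a\subseteq Y$. In particular, for $X(\mathfrak a)$ it is $d(\mathfrak a)$.*

We call a subspace $V\subseteq X(\mathfrak a)$ *extremal* if $\dim V=d(\mathfrak a)$. Our main result classifies these when $\mathfrak a$ is *non-degenerate*, meaning that some non-degenerate invariant symmetric form on $\mathfrak g$ is non-degenerate on $\mathfrak a$. This holds for the Lie algebra of any subtorus of $T$.

A subspace $V_0$ of a semisimple Lie algebra $\mathfrak k_0$ is *elementary* if $(\mathfrak k_0,V_0)$ is isomorphic to one of the following pairs, where $\mathfrak h$ is simple and $c\in\mathbb C^\times$:
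$$(\mathfrak h,\mathfrak h),\qquad \bigl(\mathfrak h\oplus\mathfrak h,\ \{(x,cx)\mid x\in\mathfrak h\}\bigr),$$
$$(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})\ (n\ge2),\qquad(\mathfrak{so}_{2n},\mathfrak{so}_{2n-1})\ (n\geq4),\qquad(\mathfrak{so}_7,\mathrm G_2),\qquad(\mathrm E_6,\mathrm F_4).$$
In each case $V_0$ is a copy of a simple Lie algebra. We call the image of a Cartan subalgebra a *Cartan subspace* of $V_0$.

**Theorem 2.** *Suppose $\mathfrak a\subseteq\mathfrak t$ is non-degenerate. The extremal subspaces of $X(\mathfrak a)$ are precisely the $G$-conjugates of the spaces*
$$\mathfrak a_0\oplus V_1\oplus\dots\oplus V_r\oplus\mathfrak u_Q$$
*which satisfy the following conditions.*

* (i) *$Q\supseteq T$ is a parabolic subgroup with nilradical $\mathfrak u_Q$ and Levi subalgebra $\mathfrak k\supseteq\mathfrak t$, and $\Phi_{\mathfrak a}$ consists of roots of $\mathfrak k$.*
* (ii) *$[\mathfrak k,\mathfrak k]=\mathfrak k_1\oplus\dots\oplus\mathfrak k_r$ is a direct sum of ideals, and $V_i\subseteq\mathfrak k_i$ is elementary, with Cartan subspace $\mathfrak a_i=V_i\cap\mathfrak t$.*
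* (iii) *$\mathfrak a=\mathfrak a_0\oplus\mathfrak a_1\oplus\dots\oplus\mathfrak a_r$, with $\mathfrak a_0$ central in $\mathfrak k$.*

The proof occupies §§4–6. In §4 we use the orthogonal complement of $V$ to move $V$ into a normal form. Orthogonality was applied to nilpotent spaces in [MOR91], and our normalisation is modelled on the local structure theorem of [BLV86] and [Kn94]. In §5 we show that the normal form couples roots only in orthogonal pairs. In §6 we deduce that $V$ has a large normaliser, to which Ressayre's classification [R10] applies. The nilpotent case $\mathfrak a=0$, from [DKK06], is used as an input.

Finally, §7 contains applications to classical Lie algebras, along with the following analogue of the case $k=n-1$.

**Theorem 3.** *Suppose $\mathfrak g$ is simple. The least codimension of a subspace of $\mathfrak g$ containing no regular semisimple element is as follows.*

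| $\mathrm A_n,\mathrm B_n,\mathrm C_n$ | $\mathrm D_n$ | $\mathrm E_6$ | $\mathrm E_7$ | $\mathrm E_8$ | $\mathrm F_4$ | $\mathrm G_2$ |
|---|---|---|---|---|---|---|
| $2n$ | $4n-6$ | $22$ | $34$ | $58$ | $16$ | $6$ |

*Every such subspace of least codimension is an ideal of codimension one in a parabolic subalgebra.*

## 2. Preliminaries

### 2.1. Notation

Fix a non-degenerate invariant symmetric form $(-,-)$ on $\mathfrak g$, and use it to regard roots as elements of $\mathfrak t$. Then $\Phi_{\mathfrak a}=\Phi\cap\mathfrak a$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$, so that $[e_\alpha,e_{-\alpha}]=\alpha$. For $\Psi\subseteq\Phi$, write $\mathfrak g(\Psi):=\bigoplus_{\alpha\in\Psi}\mathbb Ce_\alpha$.

We use three facts without further comment.

* If $Y$ is closed, then so is $X(Y)$, and $X(Y)\cap\mathfrak t=W\cdot Y$.
* If $P$ is parabolic, $x\in\mathfrak p$ and $y\in\mathfrak u_P$, then $x$ and $x+y$ have conjugate semisimple parts.
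* A subspace contained in $W\cdot\mathfrak a$ lies in a single $w\cdot\mathfrak a$. If it also contains $\mathfrak a$, then it equals $\mathfrak a$.

### 2.2. Quoted Results

**Theorem 2.1** ([DKK06]). *A linear space of nilpotent elements in a semisimple Lie algebra has dimension at most the number of positive roots. If equality holds, then it is the nilradical of a Borel subalgebra.*

**Theorem 2.2** ([Ko59, §6]). *In a simple Lie algebra, a sum of non-zero root vectors for the simple roots and the lowest root is not nilpotent.*

A subalgebra $\mathfrak h\subseteq\mathfrak k$ is *spherical of minimal rank* if some Borel subalgebra $\mathfrak b\subseteq\mathfrak k$ satisfies $\mathfrak h+\mathfrak b=\mathfrak k$ and contains a maximal toral subalgebra of $\mathfrak h$.

**Theorem 2.3** ([R10]). *Suppose $\mathfrak k$ is semisimple, and $\mathfrak h\subseteq\mathfrak k$ is simple and spherical of minimal rank. Then $(\mathfrak k,\mathfrak h)$ is isomorphic to one of the pairs listed before Theorem 2, with $c=1$.*

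## 3. The Dimension Bound

### 3.1. Standard Spaces

Given $\mathfrak a$, let $M\supseteq T$ be the Levi subgroup with root system $\Phi_{\mathfrak a}$, and let $\mathfrak P$ be the set of parabolic subgroups with Levi factor $M$. The space $\mathfrak v:=\mathfrak a\oplus\mathfrak g(\Phi_{\mathfrak a})$ is an ideal of $\mathfrak m$ containing $[\mathfrak m,\mathfrak m]$. For $P\in\mathfrak P$, we call
$$V_P:=\mathfrak v\oplus\mathfrak u_P$$
a *standard space* for $\mathfrak a$. It lies in $X(\mathfrak a)$ and has dimension $d(\mathfrak a)$.

**Lemma 3.1.** *Suppose $V\subseteq\mathfrak g$ is stable under a Borel subgroup $B\supseteq T$. Then $\dim V\leq d(V\cap\mathfrak t)$, and equality implies that $V$ is a standard space for $V\cap\mathfrak t$.*

*Proof.* Let $I$ be the set of simple roots $\alpha$ with $e_{-\alpha}\in V$, and let $P_I\supseteq B$ be the corresponding parabolic subgroup. The space $V^\perp$ is $B$-stable and contains $e_\alpha$ for every simple $\alpha\notin I$, so it contains $\mathfrak u_{P_I}$. Hence
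$$V\subseteq(V\cap\mathfrak t)\oplus\mathfrak g(\Phi\cap\mathbb ZI)\oplus\mathfrak u_{P_I}.$$
For $\alpha\in I$ we have $\alpha=[e_\alpha,e_{-\alpha}]\in V$. Therefore $\Phi\cap\mathbb ZI\subseteq\Phi_{V\cap\mathfrak t}$, and both claims follow. ∎

If $V\subseteq X(Y)$, then the closure of $G\cdot V$ in the Grassmannian consists of subspaces of $X(Y)$ and has a $B$-fixed point. Together with Lemma 3.1 and the standard spaces, this proves Theorem 1.

Let $\mathcal F$ be the projective variety of extremal subspaces of $X(\mathfrak a)$. Since $d$ is strictly increasing under inclusion, the same argument gives the following.

**Corollary 3.2.** *If $V\in\mathcal F$, then $\overline{G\cdot V}$ contains $V_P$ for some $P\in\mathfrak P$.*

### 3.2. Elementary Spaces

**Proposition 3.3.** *The spaces described in Theorem 2 are extremal.*

*Proof.* The semisimple part of an element of $V_i$ is conjugate within $\mathfrak k_i$ to an element of $\mathfrak a_i$. So these spaces lie in $X(\mathfrak a)$.

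We claim that $\dim V_i=d(\mathfrak a_i)$, computed in $\mathfrak k_i$. This is clear for the first two pairs. For the other four, the roots lying in $\mathfrak a_i$ form systems of type $n\mathrm A_1$, $\mathrm D_{n-1}$, $\mathrm A_2$ and $\mathrm D_4$. Thus $d(\mathfrak a_i)$ equals
$$n(2n-1)+n+n,\qquad n(n-1)+(n-1)(n-2)+(n-1),\qquad 9+3+2,\qquad 36+12+4,$$
respectively, as claimed. By (i), the total dimension is $d(\mathfrak a)$. ∎

## 4. Adapted Spaces

From now on, our form is non-degenerate on $\mathfrak a$. Put $\mathfrak s:=\mathfrak a^\perp\cap\mathfrak t$, so that $\mathfrak t=\mathfrak a\oplus\mathfrak s$ and $\mathfrak m=\mathfrak v\oplus\mathfrak s$. Write $\alpha=\alpha_{\mathfrak a}+\alpha_{\mathfrak s}$ for each root. Let $\mathfrak s^\circ$ be the dense open set of elements of $\mathfrak s$ whose centraliser is $\mathfrak m$.

For $P\in\mathfrak P$, write $\mathfrak u:=\mathfrak u_P=\mathfrak g(\Sigma)$. Let $P^-=MU^-$ be the opposite parabolic subgroup, with nilradical $\mathfrak u^-$.

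**Definition 4.1.** A space $V\in\mathcal F$ is *adapted* (to $P$) if it is spanned by $\mathfrak v$ and vectors
$$v_\alpha=e_\alpha+\sum_{\beta\in\Sigma}\phi_{\alpha\beta}\,e_{-\beta}\qquad(\alpha\in\Sigma).$$

In this case $V^\perp$ is spanned by $\mathfrak s$ and the vectors $u_\beta=e_\beta-\sum_{\alpha\in\Sigma}\phi_{\alpha\beta}\,e_{-\alpha}$, for $\beta\in\Sigma$.

### 4.1. Existence

Let $\Omega_P$ be the set of $V\in\mathcal F$ such that
$$V\cap(\mathfrak s\oplus\mathfrak u^-)=0\qquad\text{and}\qquad V\cap\mathfrak p^-\subseteq\mathfrak v\oplus\mathfrak u^-.\tag{4.1}$$
It is $P^-$-stable, and it contains $V_P$ and every other space adapted to $P$.

**Lemma 4.2.** *$\Omega_P$ is open in $\mathcal F$.*

*Proof.* The first condition in (4.1) is open, and it makes $V$ the graph of a linear map $V_P\to\mathfrak s\oplus\mathfrak u^-$. Let $\psi\colon\mathfrak v\to\mathfrak s$ be the relevant component of this map. The second condition says that $\psi=0$.

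We have $x+\psi(x)\in X(\mathfrak a)$ for all $x\in\mathfrak v$. Thus the graph of $\psi|_{\mathfrak a}$ is one of the finitely many $W$-conjugates of $\mathfrak a$, so $\psi|_{\mathfrak a}=0$ is an open condition. Suppose that it holds, and let $\alpha\in\Phi_{\mathfrak a}$. Taking $x\in\mathfrak a+\mathbb Ce_\alpha$ shows that $\mathfrak a+\mathbb C\psi(e_\alpha)\subseteq W\cdot\mathfrak a$. Therefore $\psi(e_\alpha)=0$, and so $\psi=0$. ∎

**Proposition 4.3.** *Suppose $V\in\mathcal F$, and let $A_P:=\{g\in G\mid g^{-1}\cdot V\text{ is adapted to }P\}$.*

* (i) *$A_P\neq\emptyset$ for some $P\in\mathfrak P$.*
* (ii) *If $A_P\ne\emptyset$, then it is smooth and irreducible of dimension $\dim P$, and $A_PM=A_P$.*
* (iii) *If $V$ is adapted, then $\phi_{\alpha\beta}=0$ whenever $\beta\in\mathfrak s$.*

*Proof.* The set $G_P:=\{g\mid g^{-1}\cdot V\in\Omega_P\}$ is open and contains $A_P$. By Corollary 3.2, it is non-empty for some $P$. Fix any such $P$, and define
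$$\Lambda:=\{(g,h)\in G_P\times\mathfrak s^\circ\mid g\cdot h\in V^\perp\}.$$
Let $(g,h)\in G_P\times\mathfrak s^\circ$. Taking orthogonal complements in (4.1) shows that $g^{-1}\cdot V^\perp$ meets $h+\mathfrak u^-$ in exactly one point. That point is $n\cdot h$ for a unique $n\in U^-$, which depends regularly on $(g,h)$. Hence multiplication gives an isomorphism $\Lambda\times U^-\to G_P\times\mathfrak s^\circ$. In particular, $\Lambda$ is smooth and irreducible of dimension $\dim P+\dim\mathfrak s$.

The fibres of the map $\Lambda\to V^\perp$, $(g,h)\mapsto g\cdot h$, have dimension at most $\dim M$. Since $\dim V^\perp=\dim\mathfrak u+\dim\mathfrak s$, this map is dominant. Its differential is therefore surjective at a general point, where we obtain
$$g^{-1}\cdot V^\perp\subseteq\mathfrak s+[\mathfrak g,h]=\mathfrak v^\perp .$$
By irreducibility, $\mathfrak v\subseteq g^{-1}\cdot V$ for every $(g,h)\in\Lambda$.

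Fix $(g,h)\in\Lambda$, and put $V':=g^{-1}\cdot V$. The centraliser of $\mathfrak a$ is $\mathfrak l=\mathfrak a\oplus\mathfrak l_1$, where $\mathfrak l_1:=\mathfrak s\oplus\mathfrak g(\Phi_{\mathfrak s})$. Let $E$ be the orthogonal projection of $V'$ to $\mathfrak l_1$. We claim that $E$ consists of nilpotent elements of $[\mathfrak l,\mathfrak l]$.

Choose $z\in\mathfrak a$ with centraliser $\mathfrak l$, lying in no other $W$-conjugate of $\mathfrak a$. Let $v\in V'$, with projection $v_{\mathfrak l}$ to $\mathfrak l$. By the inverse function theorem, for small $t$ the element $z+tv\in V'$ is conjugate to $z+y(t)$, where $y(t)=tv_{\mathfrak l}+O(t^2)\in\mathfrak l$. The semisimple part of $z+y(t)$ is conjugate within $\mathfrak l$ to a point of $W\cdot\mathfrak a$ near $z$. Such a point lies in $\mathfrak a$, which is central in $\mathfrak l$. So the $\mathfrak l_1$-component of $y(t)$ is nilpotent. Dividing by $t$ and letting $t\to0$ proves the claim.

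Since $V'\in\Omega_P$, the space $E$ projects onto $\mathfrak u\cap\mathfrak l$, which has dimension $\frac12|\Phi_{\mathfrak s}|$. By Theorem 2.1, $E$ is the nilradical of the Borel subalgebra $E^\perp\cap\mathfrak l$ of $\mathfrak l$. This Borel subalgebra contains $h$, which is regular in $\mathfrak l$, so it contains $\mathfrak t$. It follows that
$$E=\mathfrak u\cap\mathfrak l.\tag{4.2}$$
In particular $\mathfrak v\subseteq V'\subseteq\mathfrak s^\perp$, so $V'$ is adapted. Therefore $\Lambda=A_P\times\mathfrak s^\circ$. As $M$ permutes the adapted spaces, this proves (i) and (ii). Taking $g=1$ in (4.2) proves (iii). ∎

### 4.2. Relations between the Coefficients

Suppose $V$ is adapted, so that $1\in A_P$. By Proposition 4.3(ii), the tangent space of $A_P$ at $1$ is $\mathfrak m\oplus\Xi$, where $\Xi\subseteq\mathfrak u\oplus\mathfrak u^-$ has dimension $\dim\mathfrak u$. For $g\in A_P$ we have $g\cdot\mathfrak s\subseteq V^\perp$ and $g\cdot\mathfrak a\subseteq V$. Differentiating gives
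$$[\mathfrak s,\Xi]\subseteq V^\perp\qquad\text{and}\qquad[\mathfrak a,\Xi]\subseteq V.$$
For $h\in\mathfrak s^\circ$, comparing dimensions shows that $[h,\Xi]$ is the span of the $u_\beta$. Hence $\Xi$ has the basis
$$\xi_\beta=e_\beta+\sum_{\alpha\in\Sigma}\frac{\beta(h)}{\alpha(h)}\,\phi_{\alpha\beta}\,e_{-\alpha}\qquad(\beta\in\Sigma).\tag{4.3}$$
The vector $\xi_\beta$ is the only element of $\Xi$ with $\mathfrak u$-component $e_\beta$, so it does not depend on $h$.

For a root $\beta\notin\mathfrak a\cup\mathfrak s$, define the plane $\Pi_\beta:=\mathbb C\beta_{\mathfrak a}\oplus\mathbb C\beta_{\mathfrak s}$.

**Lemma 4.4.** *Suppose $V$ is adapted and $\phi_{\alpha\beta}\neq0$.*

* (i) *$\beta\notin\mathfrak a\cup\mathfrak s$, and $\alpha,\beta$ form a basis of $\Pi_\beta$. In particular, $\alpha\neq\beta$.*
* (ii) *$\phi_{\alpha\beta}+\phi_{\beta\alpha}\neq0$.*
* (iii) *If $\alpha\notin\mathfrak s$, then $\phi_{\beta\alpha}\neq0$.*

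*Proof.* No root in $\Sigma$ lies in $\mathfrak a$, and $\beta\notin\mathfrak s$ by Proposition 4.3(iii). Since (4.3) is independent of $h$, we have $\alpha_{\mathfrak s}=c\beta_{\mathfrak s}$ for some $c\neq0$. For $z\in\mathfrak a$, the vector $[z,\xi_\beta]\in V$ must equal $\beta(z)v_\beta$. Comparing coefficients of $e_{-\alpha}$ gives
$$\phi_{\alpha\beta}\,\alpha_{\mathfrak a}=-c\,\phi_{\beta\alpha}\,\beta_{\mathfrak a}.$$
This proves (iii), shows that $\alpha\in\Pi_\beta$, and excludes $\alpha=\beta$. Distinct roots in $\Sigma$ are not proportional, so (i) follows. If (ii) failed, then we would have $\alpha=c\beta$, contradicting (i). ∎

**Corollary 4.5.** *Suppose $V\in\mathcal F$ is $T$-stable and contains $\mathfrak v$. Then $V=V_{P'}$ for some $P'\in\mathfrak P$.*

*Proof.* We have $V\cap\mathfrak t=\mathfrak a$, so $V=\mathfrak v\oplus\mathfrak g(S)$, where $S$ consists of half of the roots outside $\mathfrak a$. Suppose $\pm\alpha\in S$. The semisimple parts of the elements $z+e_\alpha+te_{-\alpha}$, for $z\in\mathfrak a$ and $t\in\mathbb C$, then show that $\mathfrak a+\mathbb C\alpha\subseteq W\cdot\mathfrak a$, which is impossible. Hence $V\cap V^\perp=\mathfrak g(S)$, and the form has rank $\dim\mathfrak v$ on $V$.

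For an adapted conjugate of $V$, it follows that $(v_\alpha,v_\beta)=\phi_{\alpha\beta}+\phi_{\beta\alpha}$ is always zero. By Lemma 4.4(ii), that conjugate is standard. Therefore $\mathfrak g(S)$ is the nilradical of a parabolic subalgebra, namely $\mathfrak g(S)^\perp=\mathfrak m\oplus\mathfrak g(S)$. ∎

## 5. Reduction to Rank Two

### 5.1. Simple Lie Algebras of Rank Two

**Lemma 5.1.** *Suppose $\mathfrak g$ is simple of rank two and $\dim\mathfrak a=1$. Then every adapted space has $\phi=0$.*

*Proof.* Suppose $\phi\neq0$. The torus $T$ permutes the adapted spaces, scaling $\phi_{\alpha\beta}$ by the character $-(\alpha+\beta)$. The sums $\alpha+\beta$ with $\phi_{\alpha\beta}\neq0$ generate a strictly convex cone. Choose an extremal ray of this cone, and a cocharacter $\lambda\neq0$ vanishing on it. Passing to a limit under $\lambda$, we may assume that all of these sums lie on the chosen ray. Then $V$ is $\lambda$-stable.

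The curve $\overline{T\cdot V}$ has two distinct $T$-fixed points. One is $V_P$, and by Corollary 4.5 the other is some $V_{P'}$. Let $I$ be the non-empty set of $\alpha\in\Sigma$ with $e_\alpha\notin V_{P'}$. It is the set of roots in an intersection of two open half-planes, so it consists of consecutive roots. The spaces $V_P$ and $V_{P'}$ have the same $\lambda$-weights, so the multiset $\langle I,\lambda\rangle$ is symmetric about zero.

If $\theta\in\Sigma$ and $\langle\theta,\lambda\rangle=0$, then $v_\theta=e_\theta+\phi_{\theta\theta}e_{-\theta}=e_\theta$, so $\theta\notin I$. Hence $|I|$ is even. The sum of the roots in $I$ is killed by $\lambda$, which determines $\lambda$ up to a scalar. If $|I|\geq4$, the multiset $\langle I,\lambda\rangle$ is therefore proportional to
$$\{4,1,-2,-3\}\ \text{ in type }\mathrm B_2,\qquad\{4,3,-1,-6\}\ \text{ or }\ \{4,3,1,-1,-2,-5\}\ \text{ in type }\mathrm G_2.$$
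None of these is symmetric. So $I=\{\beta,\gamma\}$ is a pair of adjacent roots, and the ray is spanned by $\beta+\gamma$.

By inspection of the three root systems, no other pair of roots has its sum on this ray. Hence
$$v_\beta=e_\beta+\phi_{\beta\gamma}e_{-\gamma},\qquad v_\gamma=e_\gamma+\phi_{\gamma\beta}e_{-\beta},\qquad v_\alpha=e_\alpha\quad(\alpha\in\Sigma\setminus I).$$
Both coefficients are non-zero, because $\beta,\gamma\in I$.

Now $\{\beta,-\gamma\}$ is a base of $\Phi$. If $\delta$ is its lowest root, then $-\delta$ is the lowest root for the base $\{\gamma,-\beta\}$. At least one of $e_{\pm\delta}$ lies in $V$, and by symmetry we may assume that $e_\delta$ does. By Theorem 2.2, $x:=v_\beta+e_\delta\in V$ is not nilpotent. However, $(x_{\mathrm s},x_{\mathrm s})=(x,x)=0$. This is impossible, since $x_{\mathrm s}$ is conjugate into the non-isotropic line $\mathfrak a$. ∎

### 5.2. Matched Roots

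We return to an arbitrary reductive $\mathfrak g$.

**Proposition 5.2.** *Suppose $V$ is adapted and $\phi_{\alpha\beta}\neq0$. Then $\Phi\cap\Pi_\beta=\{\pm\alpha,\pm\beta\}$ and $\phi_{\beta\alpha}\neq0$.*

*Proof.* Put $\Pi:=\Pi_\beta$. By Lemma 4.4(i), it is spanned by roots, so it is non-degenerate. Hence so are the orthogonal lines $\Pi\cap\mathfrak a$ and $\Pi\cap\mathfrak s$. Suppose, for a contradiction, that $\mathfrak g_\Pi:=\Pi\oplus\mathfrak g(\Phi\cap\Pi)$ is simple.

If $\delta\in\Sigma\cap\Pi$ and $\phi_{\gamma\delta}\neq0$, then $\gamma\in\Pi_\delta=\Pi$. Therefore the orthogonal projection of $V$ to $\mathfrak t+\mathfrak g_\Pi$ is $\mathfrak a'\oplus V_\Pi$. Here $\mathfrak a':=\mathfrak a\cap\Pi^\perp$, and $V_\Pi$ is spanned by $\mathfrak v\cap\mathfrak g_\Pi$ and the vectors
$$e_\gamma+\sum_{\delta\in\Sigma\cap\Pi}\phi_{\gamma\delta}\,e_{-\delta}\qquad(\gamma\in\Sigma\cap\Pi).$$

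Choose a cocharacter $\nu$ with fixed space $\mathfrak t+\mathfrak g_\Pi$, and let $V_\nu:=\lim_{t\to0}\nu(t)\cdot V\in\mathcal F$. The fixed space of $\nu$ in $V_\nu$ is contained in $\mathfrak a'\oplus V_\Pi$. By Corollary 4.5, a $T$-fixed point of $\overline{T\cdot V_\nu}$ is standard, and it has the same $\nu$-weights as $V_\nu$. Comparing dimensions shows that the containment is an equality. Thus $\mathfrak a'\oplus V_\Pi\subseteq X(\mathfrak a)$.

Suppose the semisimple part of $x\in V_\Pi$ is conjugate within $\mathfrak g_\Pi$ to $y\in\Pi$. Then $\mathfrak a'+\mathbb Cy\subseteq W\cdot\mathfrak a$. As $\dim\mathfrak a'=\dim\mathfrak a-1$, this confines $y$ to finitely many lines. Since $V_\Pi$ is irreducible and contains $\Pi\cap\mathfrak a$, all of its semisimple parts are conjugate into $\Pi\cap\mathfrak a$. So $V_\Pi$ is an adapted extremal space for this line in $\mathfrak g_\Pi$, with a non-zero coefficient. This contradicts Lemma 5.1.

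Hence $\Phi\cap\Pi=\{\pm\alpha,\pm\beta\}$, and $(\alpha,\beta)=0$. If $\alpha\in\mathfrak s$, then this forces $\beta\in\mathfrak a$, which is false. Lemma 4.4(iii) now gives $\phi_{\beta\alpha}\neq0$. ∎

Consequently, for each $\beta\in\Sigma$ there is at most one $\beta^*\in\Sigma$ with $\phi_{\beta\beta^*}\neq0$. If it exists, we say that $\beta$ is *matched*. In that case $\beta^{**}=\beta$, and $\beta\pm\beta^*\notin\Phi$. By (4.3),
$$\xi_\beta=e_\beta+c_\beta e_{-\beta^*}\ \text{ with }c_\beta\ne0\ \text{ if $\beta$ is matched},\qquad \xi_\beta=v_\beta=e_\beta\ \text{ otherwise}.\tag{5.1}$$

## 6. The Normaliser of an Extremal Space

Let $V\in\mathcal F$, and choose $P$ with $A_P\neq\emptyset$. The coefficients $\phi_{\alpha\beta}$ of $g^{-1}\cdot V$ are regular functions on the irreducible variety $A_P$. Replacing $V$ by a conjugate, we may assume that $1\in A_P$, and that every coefficient which vanishes at $1$ vanishes identically.

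### 6.1. Computing the Normaliser

**Proposition 6.1.** *The normaliser of $V$ in $\mathfrak g$ is $\mathfrak c\oplus\mathfrak g(\Phi_{\mathfrak a})\oplus\Xi$, where $\mathfrak c\subseteq\mathfrak t$ is the common kernel of the $\beta+\beta^*$ for matched $\beta$.*

*Proof.* Decompose $\mathfrak g$ into the following blocks: $\mathfrak m$, the spaces $\mathfrak g(\{\pm\beta\})$ for unmatched $\beta$, and the spaces $\mathfrak g(\{\pm\beta,\pm\beta^*\})$ for matched $\beta$. Let $\pi_0,\pi_1,\dots$ be the projections onto them, with $\pi_0$ onto $\mathfrak m$.

By our choice of $V$, each $\pi_i$ preserves $g^{-1}\cdot V$ for every $g\in A_P$. In other words, $\mathrm{Ad}(g)\,\pi_i\,\mathrm{Ad}(g)^{-1}$ preserves $V$. Differentiating at $1$ shows that $[\mathrm{ad}\,\xi,\pi_i]$ preserves $V$ for all $\xi\in\mathfrak m\oplus\Xi$. Hence so does $\pi_j(\mathrm{ad}\,\xi)\pi_i$ whenever $j\neq i$.

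Now take $\xi\in\mathfrak g(\Phi_{\mathfrak a})\oplus\Xi$. For $i\neq0$, no two roots of the $i$th block differ by a root, so $\pi_i(\mathrm{ad}\,\xi)\pi_i=0$. The image of $\pi_0(\mathrm{ad}\,\xi)\pi_0$ lies in $[\mathfrak m,\mathfrak m]\subseteq V$. Therefore $\xi$ normalises $V$.

Conversely, $N_G(V)\subseteq A_P$, so the normaliser lies in $\mathfrak m\oplus\Xi$. An element of $\mathfrak t$ normalises $V$ precisely when it lies in $\mathfrak c$. ∎

**Corollary 6.2.** *$R:=V\cap V^\perp$ is the nilradical of a parabolic subalgebra $\mathfrak q\supseteq\mathfrak p$. Its Levi subalgebra $\mathfrak k$ is spanned by $\mathfrak m$ and the $e_{\pm\beta}$ for matched $\beta$, and $V=(V\cap\mathfrak k)\oplus R$.*

*Proof.* By Lemma 4.4(ii), $R$ is spanned by the $e_\beta$ for unmatched $\beta$. Let $\mathfrak q$ be the normaliser of $R$. It contains $\mathfrak t$ and the normaliser of $V$. By (5.1), it therefore contains $\mathfrak p$, along with $e_{-\beta}$ for all matched $\beta$. It does not contain $e_{-\beta}$ for unmatched $\beta$, because $[e_\beta,e_{-\beta}]\notin R$. The result follows. ∎

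### 6.2. The Levi Component

Let $\mathfrak h$ be the normaliser of $V$ in $\mathfrak k$. It is spanned by $\mathfrak c$, the $e_\alpha$ for $\alpha\in\Phi_{\mathfrak a}$, and the $\xi_\beta$ for matched $\beta$.

**Proposition 6.3.** *There are decompositions into ideals*
$$[\mathfrak k,\mathfrak k]=\bigoplus_i\mathfrak k_i\qquad\text{and}\qquad\mathfrak h=\mathfrak z(\mathfrak k)\oplus\bigoplus_i\mathfrak h_i,$$
*with each $\mathfrak h_i\subseteq\mathfrak k_i$ simple and spherical of minimal rank. Moreover, $\mathfrak c$ is a Cartan subalgebra of $\mathfrak h$, and the centralisers of $\mathfrak c$ and $\mathfrak h$ in $\mathfrak k$ are $\mathfrak t$ and the centre $\mathfrak z(\mathfrak k)$, respectively.*

*Proof.* For $\alpha\in\Phi_{\mathfrak a}$ and matched $\beta$, the space $\mathfrak c=\mathfrak h\cap\mathfrak t$ contains
$$[e_\alpha,e_{-\alpha}]=\alpha\qquad\text{and}\qquad[\xi_\beta,\xi_{\beta^*}]=c_{\beta^*}\beta-c_\beta\beta^*.$$
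So no root of $\mathfrak k$ vanishes on $\mathfrak c$. Hence the centraliser of $\mathfrak c$ in $\mathfrak k$ is $\mathfrak t$, and $\mathfrak c$ is maximal toral in $\mathfrak h$. An element of $\mathfrak t$ commuting with all of the $e_\alpha$ and $\xi_\beta$ is central in $\mathfrak k$. So the centraliser of $\mathfrak h$ is $\mathfrak z(\mathfrak k)$, which lies in $\mathfrak c$.

The Lie algebra $\mathfrak h$ is algebraic. Let $\mathfrak n$ be the Lie algebra of the corresponding unipotent radical. It is $\mathfrak c$-stable and meets $\mathfrak c$ trivially, so its elements have zero $\mathfrak t$-component. Suppose $x\in\mathfrak n$ has a non-zero coefficient on $e_\alpha$ or on $\xi_\beta$. Then $[x,e_{-\alpha}]$ or $[x,\xi_{\beta^*}]$, respectively, has a non-zero $\mathfrak t$-component, a contradiction. Thus $\mathfrak h$ is reductive. Let the $\mathfrak h_i$ be its simple ideals.

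By (5.1), every root of $\mathfrak k$ restricts on $\mathfrak c$ to a root of some $\mathfrak h_i$. Let $\mathfrak k_i$ be generated by the root spaces belonging to the index $i$. A sum of roots with different indices restricts to neither zero nor a root of $\mathfrak h$, so the $\mathfrak k_i$ commute. This gives the decomposition of $[\mathfrak k,\mathfrak k]$, with $\mathfrak h_i\subseteq\mathfrak k_i$.

Finally, let $\mathfrak b$ be a Borel subalgebra of $\mathfrak k$ with $\mathfrak t\subseteq\mathfrak b\subseteq\mathfrak p^-$. Then $\mathfrak h+\mathfrak b=\mathfrak k$ and $\mathfrak c\subseteq\mathfrak b$. Projecting to $\mathfrak k_i$ shows that $\mathfrak h_i$ is spherical of minimal rank. ∎

*Proof of Theorem 2.* By Proposition 3.3 and Corollary 6.2, it remains to identify the $\mathfrak h$-module $V\cap\mathfrak k$. The vectors $v_\beta$ and $\xi_\beta$ have the same $\mathfrak c$-weight. So the non-zero weights of $V\cap\mathfrak k$ are the roots of $\mathfrak h$, each with multiplicity one. Hence
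$$V\cap\mathfrak k=\mathfrak a_0\oplus\bigoplus_iV_i,$$
where $\mathfrak a_0$ is a trivial module and $V_i$ is a copy of the adjoint module of $\mathfrak h_i$. By Proposition 6.3, $\mathfrak a_0\subseteq\mathfrak z(\mathfrak k)$ and $V_i=[\mathfrak h_i,V_i]\subseteq\mathfrak k_i$.

We now apply Theorem 2.3. If $\mathfrak k_i$ is simple, then $\dim\mathfrak k_i<2\dim\mathfrak h_i$ in every case, and so $V_i=\mathfrak h_i$. Otherwise $\mathfrak h_i$ is diagonal in $\mathfrak k_i\cong\mathfrak h_i\oplus\mathfrak h_i$, and Schur's lemma gives $V_i=\{(ax,bx)\mid x\in\mathfrak h_i\}$. Here $ab\neq0$, since otherwise all of $\mathfrak k_i$ would normalise $V$. So each $V_i$ is elementary.

The zero weight space of $V_i$ is $V_i\cap\mathfrak t$, which is therefore a Cartan subspace. Taking zero weight spaces in $V\cap\mathfrak k$ gives $\mathfrak a=\mathfrak a_0\oplus\bigoplus_i\mathfrak a_i$. ∎

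**Remark 6.4.** Non-degeneracy cannot be omitted from Theorem 2. If $\mathfrak a$ is an isotropic line in a Cartan subalgebra of $\mathfrak{sl}_3$, then $X(\mathfrak a)$ is the quadric $\mathrm{tr}(x^2)=0$. Its maximal isotropic subspaces are all extremal and form a variety of dimension $6$. Those of the shape in Theorem 2 form a variety of dimension $3$.

## 7. Applications

The following criterion is immediate from Propositions 4.3 and 5.2.

**Corollary 7.1.** *Suppose there is no root $\beta\notin\mathfrak a\cup\mathfrak s$ for which $\Phi\cap\Pi_\beta$ has type $2\mathrm A_1$. Then every extremal subspace of $X(\mathfrak a)$ is conjugate to a standard space.*

### 7.1. Spaces without Regular Semisimple Elements

*Proof of Theorem 3.* A subspace contains no regular semisimple element precisely when it lies in $X(\ker\alpha)$ for some root $\alpha$. By Theorem 1, the least codimension of a subspace of $X(\ker\alpha)$ is
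$$1+\tfrac12\,\bigl|\{\beta\in\Phi\mid(\alpha,\beta)\neq0\}\bigr|.$$
Minimising over the root lengths gives the table.

Here $\mathfrak s=\mathbb C\alpha$, so each plane $\Pi_\beta$ is spanned by the non-orthogonal roots $\alpha$ and $\beta$. Thus Corollary 7.1 applies, and $V_P$ is an ideal of codimension one in $\mathfrak p$. ∎

### 7.2. Classical Lie Algebras

**Corollary 7.2.** *Let $\mu$ be a partition of $n$ with $k$ parts, of which $s$ equal $1$. Consider the subspaces of $\mathfrak{gl}_n$ in which every characteristic polynomial has the form $\prod_{i=1}^k(t-\lambda_i)^{\mu_i}$, with the $\lambda_i$ not necessarily distinct. Their largest dimension is $\binom n2+\binom s2+k$. Those of largest dimension are all conjugate to standard spaces if and only if at most one part of $\mu$ equals $2$.*

*Proof.* Take $\mathfrak a$ to be the diagonal matrices which are constant on blocks of sizes $\mu_i$, and use the trace form. Then $\frac12|\Phi_{\mathfrak a}|=\binom s2$, which gives the dimension.

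Suppose $\Phi\cap\Pi_\beta=\{\pm\beta,\pm\gamma\}$ has type $2\mathrm A_1$. The non-zero vectors $\beta_{\mathfrak a}$ and $\gamma_{\mathfrak a}$ are proportional, so $\beta$ and $\gamma$ join the same two blocks. They have no index in common, so $\beta_{\mathfrak s}$ and $\gamma_{\mathfrak s}$ can be proportional only if both blocks have size $2$. Hence Corollary 7.1 applies when at most one part equals $2$.

Conversely, two blocks of size $2$ allow an elementary summand in $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The form then has rank $\dim\mathfrak v+2$ on the resulting space, which is therefore not conjugate to a standard one. ∎

For $3\leq k<n$, the dimension is largest only for $\mu=(n-k+1,1^{k-1})$, and we recover the main theorem of [OS22]. For $k=2$, the corollary singles out $\mu=(2,2)$ as the one exceptional case.

**Corollary 7.3.** *Let $1\le j\leq n$. The largest dimension of a subspace whose elements have at most $2j$ distinct non-zero eigenvalues is $n^2+j^2+j$ in $\mathfrak{sp}_{2n}$ and in $\mathfrak{so}_{2n+1}$. For $j\geq2$, it is $n^2-n+j^2$ in $\mathfrak{so}_{2n}$.*

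*Proof.* In the usual coordinates, the relevant subspaces $\mathfrak a$ are spanned by at most $j$ vectors with disjoint supports and non-zero entries $\pm1$. Suppose $s$ of the supports have size $1$ and $t$ have size $2$. Then $\frac12|\Phi_{\mathfrak a}|$ is $s^2+t$ in types $\mathrm B$ and $\mathrm C$, and $s(s-1)+t$ in type $\mathrm D$. In the stated ranges the maximum occurs at $s=j$, and Theorem 1 applies. ∎

Our last result characterises the symplectic Lie algebra by its eigenvalues.

**Corollary 7.4.** *Suppose every element of a subspace $V\subseteq\mathfrak{gl}_{2n}$ has even characteristic polynomial. Then $\dim V\leq2n^2+n$. If equality holds and $V$ preserves no proper non-zero subspace of $\mathbb C^{2n}$, then $V$ is conjugate to $\mathfrak{sp}_{2n}$.*

*Proof.* Apply Theorems 1 and 2 with $\mathfrak a$ a Cartan subalgebra of $\mathfrak{sp}_{2n}$. The hypothesis on invariant subspaces forces $Q=G$, and $\mathfrak a_0=0$. So $V$ is an elementary subspace of $\mathfrak{sl}_{2n}$ of dimension $2n^2+n$, and is therefore conjugate to $\mathfrak{sp}_{2n}$. ∎
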